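\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\title{Minimal length categories and prime algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\C}{\mathcal C}
\newcommand{\La}{\Lambda}

\begin{document}

\begin{abstract}
  A short proof is given of the theorem of Krause and Vossieck that
  identifies the minimal length categories of infinite height with the
  categories of nilpotent representations of cyclic quivers. The algebra
  attached to such a category is shown to be prime, and its quiver is
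  then determined by cancellation.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{length category} is an essentially small abelian category whose
objects all have finite length \cite{Ga1973}. It has \emph{infinite
  height} if the Loewy lengths of its objects are unbounded. An example
is given by the nilpotent finite dimensional representations of the
cyclic quiver
\[Z_n\colon\quad 1\longrightarrow 2\longrightarrow\cdots\longrightarrow
  n\longrightarrow 1\qquad(n\ge 1).\]
Under natural finiteness assumptions, these are the only minimal
examples over an algebraically closed field. This result of Krause and
Vossieck is stated for categories in \cite[Theorem~6.1]{KV} and proved
for algebras in \cite[Theorem~6.3]{KV}.

Our purpose is to give a simpler proof of both statements. The proof in
\cite{KV} has nine steps. It starts from results of Jans and Kupisch on
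the bimodules $e_jAe_i$ of the algebra $A$ in question, compares two
filtrations on them, shows that the hypotheses pass to the algebras
$eAe$, and computes with ideals in the cases of two and of three
vertices. We observe instead that $A$ is a prime ring. This allows us to
cancel paths. Two arrows with a common source can then be compared
inside a power series ring, and one turns out to be a multiple of the
other. No filtrations need to be compared, no hypotheses need to be
passed to $eAe$, and the case of three vertices disappears.

There are three parts. We begin by proving that the algebra is prime
(Lemma~\ref{le:prime}). Next we record what representation-finiteness
says about a single line of cyclic modules (Lemma~\ref{le:line}). The
last part combines the two lemmas (Theorems~\ref{th:category} and
\ref{th:algebra}). Apart from textbook facts, we quote only the
classical translation from categories to algebras
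(Proposition~\ref{pr:gabriel}), and the theorem on algebras does not
depend on it.

\section{Admissible algebras}

Let $k$ be an algebraically closed field. Algebras are $k$-algebras,
modules are left modules, and $\mod_0A$ is the category of finite
dimensional $A$-modules. An algebra $A$ is \emph{representation-finite}
if the indecomposable objects of $\mod_0A$ fall into finitely many
isoclasses. The terminology in this section follows \cite[\S6]{KV}.

\subsection*{Algebras and quivers}

An algebra $A$ with Jacobson radical $R$ is \emph{admissible} if $A/R$
and $R/R^2$ have finite dimension and the canonical map
$A\to\varprojlim A/R^l$ is bijective. Then each $A/R^l$ has finite
dimension, $\bigcap_lR^l=0$, and each module in $\mod_0A$ is annihilated
by a power of $R$. An ideal $I$ is \emph{closed} if
$I=\bigcap_l(I+R^l)$.

Suppose in addition that $A$ is \emph{basic}, that is, $A/R\cong k^n$.
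We fix primitive orthogonal idempotents $e_1,\dots,e_n$ with sum $1$ and
write
\[A_{ij}=e_iAe_j\qquad\text{and}\qquad R_{ij}=e_iRe_j.\]
For all $i,j$ choose elements of $R_{ji}$ that represent a basis of
$e_j(R/R^2)e_i$, and call them the \emph{arrows} $i\to j$. They form the
\emph{quiver} $Q$ of $A$. The paths of length $m$ span $R^m$ modulo
$R^{m+1}$. By completeness we obtain a surjective homomorphism
\begin{equation}\label{eq:presentation}
  \pi\colon k\llbracket Q\rrbracket\longrightarrow A,
\end{equation}
where $k\llbracket Q\rrbracket$ is the algebra of formal, possibly
infinite, linear combinations of paths. The series without terms of
length zero are mapped onto $R$.

\subsection*{Mild algebras}

An admissible algebra $A$ is \emph{mild} if $A/I$ is
representation-finite for each non-zero closed ideal $I$. Recall that
$A$ is \emph{prime} if $xAy\neq0$ for all non-zero $x,y\in A$.

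The next lemma adapts the known fact that just infinite algebras are
prime; see \cite{FS2002,FP2007}.

\begin{lem}\label{le:prime}
  A mild admissible algebra $A$ of infinite dimension is prime.
\end{lem}

\begin{proof}
  Every closed ideal $I\neq0$ contains a power of $R$. Indeed, some
  $R^l$ annihilates the finitely many indecomposables in $\mod_0A/I$,
  hence all the modules $A/(I+R^m)$. Thus
  $R^l\subseteq\bigcap_m(I+R^m)=I$.

  Now let $xAy=0$ with $x,y\neq0$. Annihilators are closed since
  $\bigcap_mR^m=0$. The closed ideal $\{a\mid aAy=0\}$ contains $x$, so
  it contains some $R^l$. Then the closed ideal $\{a\mid R^la=0\}$
  contains $y$, so it contains some $R^m$. Hence $R^{l+m}=0$, and $A$
  has finite dimension, a contradiction.
\end{proof}

\section{Representation-finite algebras}

In this section $\La$ is a finite dimensional basic algebra with radical
$N$ and primitive orthogonal idempotents $e_1,\dots,e_n$ with sum $1$.
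We put $N_{ij}=e_iNe_j$.

The following lemma expresses two familiar obstructions to finite
representation type: two loops at one vertex, and two vertices with a
loop at each and an arrow in each direction. Both are also used in
\cite{KV}. Families of modules of this kind go back to Jans
\cite{Ja1957}; see also \cite{OR2003}. One computation covers both
cases.

\begin{lem}\label{le:line}
  Suppose that $\La$ is representation-finite.
  \begin{enumerate}
  \item We have $\dim_kN_{ii}/N_{ii}^2\le1$ for all $i$.
  \item Let $i\neq j$ and $N_{pq}\neq0$ for all $p,q\in\{i,j\}$. Then
    \[N_{ij}N_{ji}\not\subseteq N_{ii}^2\qquad\text{or}\qquad
      N_{ji}N_{ij}\not\subseteq N_{jj}^2.\]
  \end{enumerate}
\end{lem}

\begin{proof}
  Put $e=e_i$ in case (1) and $e=e_i+e_j$ in case (2), and let $J=eNe$.
  Given $x,y\in J$, set $z_\lambda=x+\lambda y$ for $\lambda\in k$. The
  modules $\La/\La z_\lambda$ have bounded dimension, so they fall into
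  finitely many isoclasses. Since $k$ is infinite, there is an
  isomorphism $\La/\La z_\lambda\to\La/\La z_\mu$ with $\lambda\neq\mu$.
  Let $b\in\La$ represent the image of $1$. Then $\La b+N=\La$, and
  $z_\lambda b=az_\mu$ for some $a\in\La$. Write $a\equiv\sum a_pe_p$
  and $b\equiv\sum b_pe_p$ modulo $N$ with scalars $a_p,b_p$. All $b_p$
  are non-zero, because $\La b+N=\La$. As $z_\lambda,z_\mu\in eNe$, we
  obtain
  \begin{equation}\label{eq:line}
    b_q\,e_pz_\lambda e_q\equiv a_p\,e_pz_\mu e_q\pmod{J^2}
  \end{equation}
  whenever $e_p$ and $e_q$ occur in $e$.

  (1) The congruence says that $(b_i-a_i)x+(b_i\lambda-a_i\mu)y\in J^2$.
  The two coefficients cannot both vanish. Thus any $x,y\in J$ are
  linearly dependent modulo $J^2$.

  (2) Suppose that both inclusions hold. Then
  $e_pJ^2e_q=N_{pp}N_{pq}+N_{pq}N_{qq}$ for all $p,q\in\{i,j\}$. This is
  a proper subspace of $N_{pq}$, since $N$ is nilpotent and
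  $N_{pq}\neq0$. Choose $x_{pq}\in N_{pq}\setminus J^2$ and take
  $x=x_{ii}+x_{ij}+x_{ji}$ and $y=x_{jj}$. Now \eqref{eq:line} reads
  \[b_i=a_i,\qquad b_j=a_i,\qquad b_i=a_j,\qquad b_j\lambda=a_j\mu.\]
  So $a_j=b_j\neq0$ and $\lambda=\mu$, a contradiction.
\end{proof}

\section{Minimal length categories of infinite height}

We call a full additive subcategory of an abelian category \emph{closed}
if it contains all subobjects and quotients of its
objects.\footnote{Additivity is not mentioned in \cite{KV}. Including it
  can only weaken hypothesis (4) below, so both readings are covered.}

\begin{thm}[Krause--Vossieck]\label{th:category}
  Suppose that a $k$-linear length category $\C$ satisfies these
  conditions:
  \begin{enumerate}
  \item The number of isoclasses of simple objects is finite.
  \item All spaces $\Hom_\C(X,Y)$ and $\Ext^1_\C(X,Y)$ have finite
    dimension.
  \item The height of $\C$ is infinite.
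  \item In each proper closed subcategory, the number of isoclasses of
    indecomposable objects is finite.
  \end{enumerate}
  Then there is an $n\ge1$ such that $\C$ is equivalent to the category
  of nilpotent finite dimensional representations of $Z_n$.
\end{thm}

\subsection*{From categories to algebras}

As in \cite{KV}, we pass to algebras by means of Gabriel's description
of length categories \cite{Ga1962,Ga1973}.

\begin{prop}\label{pr:gabriel}
  A non-zero $k$-linear length category satisfying \emph{(1)} and
  \emph{(2)} is equivalent to $\mod_0A$ for a basic admissible algebra
  $A$.\qed
\end{prop}

This can also be read off from the theory of coalgebras. The category
consists of the finite dimensional comodules over a coalgebra
\cite{Ta1977}. The coalgebra can be chosen pointed, and then it embeds
into the path coalgebra of the Ext-quiver \cite{CM1997}. This quiver is
finite by (1) and (2), and one takes for $A$ the dual algebra.

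Let $\C=\mod_0A$ satisfy (3) and (4) as well. By (3) the radical $R$ is
not nilpotent, so $A$ has infinite dimension. If $I\neq0$ is an ideal,
then $I\not\subseteq R^l$ for some $l$, so the closed subcategory
$\mod_0A/I$ does not contain $A/R^l$. Thus $A$ is mild by (4). The
finite dimensional modules over $k\llbracket Z_n\rrbracket$ are the
nilpotent finite dimensional representations of $Z_n$. Hence
Theorem~\ref{th:category} is a consequence of the next theorem.

\subsection*{The main result}

\begin{thm}[Krause--Vossieck]\label{th:algebra}
  Let $A$ be a basic admissible algebra of infinite dimension. If $A$ is
  mild, then $A\cong k\llbracket Z_n\rrbracket$, where $n=\dim_kA/R$.
\end{thm}

Power series rings $A_{ii}$ also appear in the proof in \cite{KV}, where
the starting point is \cite{Ja1957,Ku1965}. Step~2 below is a standard
argument, and its conclusion says that $A$ is a piecewise domain in the
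sense of Gordon and Small \cite{GS1972}. Primeness plays a related role
in the structure theory of semidistributive rings and tiled orders
\cite{Ki2000}. None of these results is needed here.

\begin{proof}
  The algebra $A$ is prime by Lemma~\ref{le:prime}. No power of $R$ is
  zero, so each $A/R^l$ is representation-finite. Given $0\neq r\in R$,
  primeness yields $0\neq e_pArAe_q\subseteq R_{pq}$ for all $p,q$. Fix
  $l_0$ such that none of the spaces $R_{pq}$ is contained in $R^{l_0}$.

  Step 1: \emph{Each $A_{ii}$ is isomorphic to
    $k\llbracket T\rrbracket$.} The image of $R_{ii}$ in $A/R^{l_0}$ is
  non-zero and nilpotent, so there is an element $t\in R_{ii}$ outside
  $R_{ii}^2+R^{l_0}$. By Lemma~\ref{le:line}(1), it generates the
  algebra $e_i(A/R^l)e_i$ for every $l\ge l_0$. These algebras therefore
  have the form $k[T]/(T^{m_l})$, with $T$ corresponding to $t$. Their
  inverse limit $A_{ii}$ is either $k\llbracket T\rrbracket$ or some
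  $k[T]/(T^m)$. In particular, $A_{ii}$ is commutative, so
  $xAy=A_{ii}xy$ for $x,y\in A_{ii}$. Primeness now shows that $A_{ii}$
  is a domain. Since $t\neq0$, it is $k\llbracket T\rrbracket$.

  Step 2: \emph{If $x\in A_{hi}$ and $y\in A_{ij}$ are non-zero, then
    $xy\neq0$.} By primeness there are $a,b\in A$ such that $e_iax$ and
  $ybe_i$ are non-zero. Both lie in the domain $A_{ii}$, so
  $e_iaxybe_i\neq0$.

  Step 3: \emph{At most one arrow starts at each vertex.} Let
  $x\in R_{ih}$ and $y\in R_{jh}$ be distinct arrows. After possibly
  interchanging $(x,i)$ and $(y,j)$, there are $v\in A_{ij}$ and
  $u\in A_{ji}$ such that $vu$ generates the maximal ideal $R_{ii}$ of
  $A_{ii}$. For $i=j$ take $v=e_i$ and $u=t$. For $i\neq j$,
  Lemma~\ref{le:line}(2) applied to $A/R^{l_0}$ gives a product $vu$ in
  $R_{ii}\setminus R_{ii}^2$, as required.

  Choose $0\neq z\in A_{hi}$. Any two power series $f,g$ satisfy
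  $f\in(g)$ or $g\in(Tf)$. Applying this to the elements $xz$ and $vyz$
  of $A_{ii}$, we find $c\in A_{ii}$ with
  \[xz=cvyz\qquad\text{or}\qquad vyz=vucxz.\]
  Step~2 allows us to cancel $z$ on the right and $v$ on the left. Thus
  \[x=cvy\qquad\text{or}\qquad y=ucx.\]
  But $Ay\subseteq ky+R^2$ and $Ax\subseteq kx+R^2$. So $x$ and $y$ are
  linearly dependent modulo $R^2$, which is impossible for distinct
  arrows.

  Step 4: \emph{The quiver $Q$ is $Z_n$, and the map $\pi$ in
    \eqref{eq:presentation} is injective.} Since all $R_{ji}$ are
  non-zero, there is a path of positive length from any vertex to any
  vertex. Together with step~3 this gives $Q=Z_n$. If the kernel of
  $\pi$ is non-zero, it contains a non-zero series whose paths all have
  the same source $i$ and the same target. This series has the form
  $wf(\gamma)$, where $w$ is its shortest path, $\gamma$ is the cycle of
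  length $n$ at $i$, and $f$ is an invertible power series. Multiplying
  on the right by the power series $1/f$ evaluated at $\gamma$, we get
  $\pi(w)=0$. This contradicts step~2.
\end{proof}

\begin{rem}
  Mildness enters only through Lemma~\ref{le:prime} and through the
  cyclic modules in Lemma~\ref{le:line}, and the field only needs to be
  infinite. So the proof gives the following statement over any infinite
  field $k$. Let $A$ be a prime admissible algebra with $A/R\cong k^n$
  and $R\neq0$. If each $A/R^l$ has only finitely many isoclasses of
  cyclic modules, then $A\cong k\llbracket Z_n\rrbracket$.
\end{rem}

\end{document}
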